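\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\L{\mathscr L}\def\A{\mathscr A}\def\B{\mathscr B}
\def\d{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}\def\pp{\partial}
\def\vv{\varepsilon}\def\vp{\varphi}\def\<{\langle}\def\>{\rangle}
\def\Ent{{\rm Ent}}\def\div{{\rm div}}
\allowdisplaybreaks

\title{\bf Derivative Formula and Failure of Strong Existence for the
McKean--Vlasov SDE of the 2D Navier--Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Bismut formula, Lipschitz estimates in the Wasserstein distances, and the
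entropy-cost inequality are proved for the McKean--Vlasov SDE with the
scaling-critical Biot--Savart interaction. No density is required of the initial
distribution, the Reynolds number is arbitrary, and the constants depend neither on
time nor on the initial distribution. These results have no pathwise counterpart:
if the initial vorticity has a large atom, the SDE has no strong solution.
\end{abstract}

\section{Introduction and main results}

A Bismut formula \cite{Bi} gives the derivative of a diffusion semigroup without
differentiating the test function. For a McKean--Vlasov SDE one differentiates in
the initial distribution. The formula and the estimates that accompany it then
measure the stability of a nonlinear Fokker--Planck equation. Ren and Wang
\cite{RW} found such a formula for regular coefficients. Wang \cite{W} allowed a
drift which is singular in time and space but Lipschitz in the distribution.

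In physical models, however, it is the interaction that is singular. Huang, Ren and
Wang \cite{HRW1,HRW2} have proved entropy-cost inequalities for singular interaction
kernels, and Ren \cite{Ren} has proved a Bismut formula for a class of them. For
arbitrary initial distributions these results are subcritical: a kernel of size
$|x|^{-\beta}$ must have $\beta<1$, so that the noise dominates at small scales.
The Biot--Savart kernel of fluid mechanics has $\beta=1$. For this kernel
\cite{HRW1} needs initial densities which are locally in $L^p$ for some $p>1$, and
the constants depend on these densities and on time.

We remove these restrictions for the Biot--Savart kernel of any strength. We also
show that the strong well-posedness on which the method of \cite{W,Ren} rests is
false in this model. After describing the equation and the notion of derivative, we
state three theorems.

\subsection{McKean--Vlasov SDE}

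Let $\PP$ be the set of probability measures on $\R^2$, and for $k\in[1,\infty)$
let $\PP_k$ consist of those with a finite $k$-th moment. We write
$\W_k\in[0,\infty]$ for the $L^k$-Wasserstein distance on $\PP$, $\Ent$ for the
relative entropy, $\|\cdot\|_{var}$ for the total variation norm, and $\|\cdot\|_p$
for the norm of $L^p(\R^2)$. The integral of $f$ against a measure or a density
$\sigma$ is denoted by $\sigma(f)$. Fix $\alpha>0$ and consider
\begin{equation}\label{E}
\d X_t=\alpha(K*\L_{X_t})(X_t)\,\d t+\sqrt2\,\d W_t,\qquad
K(x):=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
where $x^\perp=(-x_2,x_1)$, $W$ is a planar Brownian motion and $\L_{X_t}$ is the
law of $X_t$. Then $\omega_t=\alpha\L_{X_t}$ solves the Navier--Stokes equation in
vorticity form,
\begin{equation}\label{NS}
\pp_t\omega_t+\<K*\omega_t,\nn\omega_t\>=\Delta\omega_t,
\end{equation}
and $\alpha$ is the Reynolds number (circulation divided by viscosity).

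\begin{defn}
(1) A solution of \eqref{E} is a continuous adapted process $X$, on a filtered
probability space carrying a Brownian motion $W$, such that $\L_{X_t}$ has a density
which is bounded locally uniformly in $t>0$, and \eqref{E} holds on $(0,\infty)$.
It is strong if it is adapted to the augmented filtration generated by $X_0$ and $W$.

(2) Equation \eqref{E} is weakly well-posed for $\mu\in\PP$ if solutions with
$\L_{X_0}=\mu$ exist and all have the same law. Pathwise uniqueness holds for $\mu$
if any two such solutions with the same filtration, $X_0$ and $W$ coincide.
\end{defn}

The drift of a solution turns out to be $O(t^{-1/2})$, so \eqref{E} holds from time
$0$. Under weak well-posedness we set
$$\mu_t=P_t^*\mu:=\L_{X_t},\qquad P_tf(\mu):=\mu_t(f),\qquad f\in\B_b(\R^2),$$
where $\B_b(\R^2)$ is the space of bounded Borel functions.

\subsection{Intrinsic derivative in $\PP_k$}

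We follow the terminology of \cite{W}. Let $T_{\mu,k}:=L^k(\R^2\to\R^2;\mu)$ and
$k^*:=k/(k-1)$.

\begin{defn}
A continuous function $F$ on $\PP_k$ is intrinsically differentiable at $\mu$ if
there is $D^IF(\mu)\in L^{k^*}(\R^2\to\R^2;\mu)$ with
$$D^I_\phi F(\mu):=\lim_{\vv\downarrow0}
\frac{F(\mu\circ(id+\vv\phi)^{-1})-F(\mu)}\vv
=\mu(\<D^IF(\mu),\phi\>),\qquad\phi\in T_{\mu,k}.$$
It is $L$-differentiable at $\mu$ if, in addition,
$F(\mu\circ(id+\phi)^{-1})-F(\mu)-D^I_\phi F(\mu)=o(\|\phi\|_{L^k(\mu)})$.
\end{defn}

\subsection{Main results}

The first theorem concerns continuity in the initial distribution. Assertion (1) is
essentially known \cite{GG,BRZ} and is included for completeness.

\begin{thm}\label{T1}
Let $\alpha>0$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is weakly well-posed for every $\mu\in\PP$.
\item[$(2)$] For each $k\in[1,\infty)$ there is $c=c(\alpha,k)$ such that
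\begin{equation}\label{WK}
\W_k(P_t^*\mu,P_t^*\nu)\le c\,\W_k(\mu,\nu),\qquad t>0,\ \mu,\nu\in\PP.
\end{equation}
\item[$(3)$] There is $c=c(\alpha)$ such that for all $t>0$ and $\mu,\nu\in\PP$,
\begin{equation}\label{EC}
\|P_t^*\mu-P_t^*\nu\|_{var}\le\frac c{\sqrt t}\W_1(\mu,\nu),\qquad
\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\W_2(\mu,\nu)^2 .
\end{equation}
\end{enumerate}
\end{thm}

Thus, over infinite time, a planar viscous flow amplifies an initial error by at most
a factor determined by the Reynolds number. The estimates by $\W_1$ extend to
vorticities of both signs, see Remark 2.1. The powers of $t$ are exact, since
$P_t^*\delta_x$ is the Gaussian law $N(x,2tI)$. For comparison, the stability
results for \eqref{NS} with measure data in \cite{GG,BM} use the total variation
distance of the data, which is not small when a point vortex is slightly displaced.
The Lipschitz bound of \cite{BM} holds near a given datum, with a constant and a
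time interval depending on that datum.

To state the derivative formula, let
$$B^\mu_sg(x):=\alpha\int\<K(x-y),\nn g(x)-\nn g(y)\>\,\mu_s(\d y).$$
The linearization of \eqref{NS} with initial value $-\div(\phi\mu)$ reads
\begin{equation}\label{LIN}
\eta_t(g)=\mu(\<\phi,\nn g\>)+\int_0^t\eta_s(\Delta g+B_s^\mu g)\,\d s,
\qquad t>0,\ g\in C_b^2(\R^2).
\end{equation}
Throughout, a statement involving $\nn^jf$, $j=0,1$, is made for $f\in\B_b(\R^2)$ if
$j=0$, and for bounded Lipschitz $f$ if $j=1$.

\begin{thm}\label{T2}
Let $\alpha>0$, $k\in[1,\infty)$, $\gamma\in(0,1)$ and $p>1$. There is
$c=c(\alpha,\gamma,p)$ such that the following holds for all $t>0$ and
$f\in\B_b(\R^2)$. Here $X$ is any solution of \eqref{E} with $\L_{X_0}=\mu$.
\begin{enumerate}
\item[$(1)$] $P_tf$ is intrinsically differentiable on $\PP_k$, and
$L$-differentiable if $k>1$. Moreover,
\begin{equation}\label{GR}
\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}\le c\,t^{\frac{j-1}2}
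\Big\|\big(\E[|\nn^jf|^p(X_t)\,|\,X_0]\big)^{\frac1p}\Big\|_{L^{k^*}(\P)},\quad j=0,1,
\end{equation}
and the derivative has a version satisfying
\begin{equation}\label{HO}
|D^IP_tf(\mu)(x)-D^IP_tf(\nu)(y)|\le c\,t^{-\frac{1+\gamma}2}\|f\|_\infty
\big(|x-y|+\W_1(\mu,\nu)\big)^\gamma .
\end{equation}
\item[$(2)$] Let $\mu\in\PP_2$ and $\phi\in T_{\mu,2}$. Then \eqref{LIN} has a unique
solution with $\sup_{s>0}\sqrt s\|\eta_s\|_1<\infty$. For each $s>0$ the equation
$-\div(\phi_s\mu_s)=\eta_s$ has a solution $\phi_s$ of least norm in $T_{\mu_s,2}$, and
\begin{equation}\label{PS}
\|\phi_s\|_{L^2(\mu_s)}+s\|K*\eta_s\|_\infty\le c\|\phi\|_{L^2(\mu)} .
\end{equation}
For every $\beta\in C^1([0,t])$ with $\beta_0=0$ and $\beta_t=1$,
\begin{equation}\label{BS}
D^I_\phi P_tf(\mu)=\frac1{\sqrt2}\,\E\bigg[f(X_t)\int_0^t
\big\<\beta_s'\phi_s(X_s)+\alpha\beta_s(K*\eta_s)(X_s),\,\d W_s\big\>\bigg].
\end{equation}
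\end{enumerate}
\end{thm}

For $j=0$, \eqref{GR} is the gradient estimate of \cite{W}, now for a critical
interaction and for all times. In \eqref{BS} the field $\phi_s$ replaces the pathwise
derivative $\nn_\phi X_s$ used in \cite{W,Ren}. The last theorem explains why some
replacement is necessary.

\begin{thm}\label{T3}
Let $\mu\in\PP$ and $m(\mu):=\max_x\mu(\{x\})$.
\begin{enumerate}
\item[$(1)$] If $\alpha m(\mu)<4\pi\e$, then pathwise uniqueness holds for $\mu$, and
every solution with initial distribution $\mu$ is strong.
\item[$(2)$] There is a universal constant $a_0$ such that if $\alpha m(\mu)\ge a_0$,
then pathwise uniqueness fails for $\mu$, and \eqref{E} has no strong solution with
initial distribution $\mu$.
\end{enumerate}
\end{thm}

Strong solutions of \eqref{E} were obtained in \cite{BRZ,HRW1} under integrability
conditions on the initial density. SDEs with additive noise, divergence-free drift
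and no strong solution were recently constructed by Hess-Childs and Rowan \cite{HR}
and by Luo and Zhao \cite{LZ}. The latter also work at the scale $\sqrt t$. Their
drifts are designed for the purpose, whereas Theorem \ref{T3}(2) applies to the
Lamb--Oseen vortex $\mu=\delta_0$. We do not determine the threshold between (1)
and (2). The constants in Theorems \ref{T1} and \ref{T2} come from a compactness
argument and are not explicit.

The first two theorems rest on one observation. The operator $\Delta+B^\mu_s$
annihilates affine functions, so the Hessian of a solution of the dual equation of
\eqref{LIN} can be estimated on its own. We show that it grows more slowly than any
power of $1/s$ as $s\downarrow0$, and any power below $1/2$ is enough to bound the
gradient. Section 2 carries this out. Sections 3--5 prove the three theorems in turn.

\section{Gradient estimates for the linearized equation}

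Let $G_t(x):=(4\pi t)^{-1}\e^{-|x|^2/4t}$ and $H_tf:=G_t*f$. In this section $M>0$ is
fixed, and $\sigma,\tilde\sigma$ are signed measures of total variation at most $M$.
Constants $C$ depend only on $M$ and on the exponents in the statement. Vague
convergence means convergence against $C_0(\R^2)$. We often use the elementary bound
\begin{equation}\label{KB}
\big\||K|*|g|\big\|_\infty\le C\|g\|_1^{1/2}\|g\|_\infty^{1/2}.
\end{equation}

\subsection{The vorticity equation and the dual equation}

The following facts are due to Giga--Miyakawa--Osada, Osada, Carlen--Loss,
Gallay--Wayne and Gallagher--Gallay \cite{GMO,O,CL,GW,GG}. They are collected in
\cite[Theorems 1.1--1.2, Sections 2.1 and 3]{GG}.

\begin{lem}\label{L0}
Equation \eqref{NS} has a unique mild solution
$\omega=\omega^\sigma\in C((0,\infty);L^1\cap L^\infty)$ which is bounded in $L^1$ and
tends vaguely to $\sigma$ as $t\downarrow0$. It is smooth, and
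$\|\omega_t\|_1\le M$. The transition density $p_{s,t}(x,y)$ of the generator
$\Delta+\<K*\omega_t,\nn\>$ extends jointly continuously to $0\le s<t$. For each $b>1$,
\begin{equation}\label{GA}
p_{s,t}(x,y)\le CG_{b(t-s)}(x-y),\qquad
\omega_t=\int p_{0,t}(x,\cdot)\,\sigma(\d x),\qquad |\omega_t|\le CH_{bt}|\sigma|.
\end{equation}
In particular $\omega_t^{a\delta_z}=aG_t(\cdot-z)$, the Lamb--Oseen vortex.
\end{lem}

For $\lambda>0$ and $x_0\in\R^2$, the function
$\lambda\omega_{\lambda t}(x_0+\sqrt\lambda x)$ is the solution whose datum is the
image of $\sigma$ under $y\mapsto(y-x_0)/\sqrt\lambda$. We call this \emph{rescaling
at $(\lambda,x_0)$}. Rescaling, \eqref{KB}, \eqref{GA} and parabolic regularity on
$[1/2,1]$ give
\begin{equation}\label{SM}
\|\nn^j\omega_t\|_1+t\|\nn^j\omega_t\|_\infty
+\sqrt t\,\big\||K|*|\nn^j\omega_t|\big\|_\infty\le C_jt^{-j/2},\qquad j\ge0.
\end{equation}

\begin{lem}\label{L1}
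If $\|\sigma_n\|_{var}\le M$ and $\sigma_n\to\sigma$ vaguely, then
$\omega^{\sigma_n}\to\omega^\sigma$ and $K*\omega^{\sigma_n}\to K*\omega^\sigma$ locally
uniformly on $(0,\infty)\times\R^2$, together with all space derivatives.
\end{lem}

\begin{proof}
By \eqref{SM} and \eqref{NS}, every subsequence of $\omega^{\sigma_n}$ has a further
subsequence converging in this sense to some $\omega$ satisfying \eqref{SM}. The
convolutions with $K$ converge too, because $K$ is locally integrable and vanishes at
infinity. Hence $\omega$ solves \eqref{NS} and lies in
$C((0,\infty);L^1\cap L^\infty)$. For $g\in C_c^\infty$ we have
$|\omega_t^{\sigma_n}(g)-\sigma_n(g)|\le C_g(t+\sqrt t)$. So $\omega$ has datum $\sigma$,
and $\omega=\omega^\sigma$ by uniqueness.
\end{proof}

Let $\A$ be the class of all $w=\frac12(\omega^\sigma+\omega^{\tilde\sigma})$, and put
$$B_sg(x)=B^w_sg(x):=\int\<K(x-y),\nn g(x)-\nn g(y)\>\,w_s(y)\,\d y.$$
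Since $K$ is odd, the nonlinear term in the weak form of \eqref{NS} equals
$\frac12\omega_s(B_s^\omega g)$. This is the symmetrization of Delort and Schochet
\cite{D,Sc}. Subtracting two such equations gives the exact identity
\begin{equation}\label{DI}
(\omega_t^\sigma-\omega_t^{\tilde\sigma})(g)=(\sigma-\tilde\sigma)(g)
+\int_0^t(\omega_s^\sigma-\omega_s^{\tilde\sigma})(\Delta g+B^w_sg)\,\d s,
\qquad g\in C_b^2.
\end{equation}
We therefore study, for $w\in\A$, the backward equation
\begin{equation}\label{BK}
\pp_s\vp_s+\Delta\vp_s+B_s\vp_s=0.
\end{equation}
Affine functions solve it. It is invariant under rescaling, with $\vp$ replaced by
$\vp_{\lambda s}(x_0+\sqrt\lambda x)$. For smooth $g$,
\begin{gather}
\|B_sg\|_\infty\le\min\big\{\|w_s\|_1\|\nn^2g\|_\infty,\
2\big\||K|*|w_s|\big\|_\infty\|\nn g\|_\infty\big\},\label{B0}\\
\pp_iB_sg(x)=\<K*w_s,\nn\pp_ig\>(x)
+\int\<\pp_iK(z),\nn g(x)-\nn g(x-z)\>\,w_s(x-z)\,\d z.\label{B1}
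\end{gather}
The last scalar product is at most $C\|\nn^2g\|_\infty/|z|$ in absolute value.
Differentiating \eqref{B1} and using \eqref{SM}, we get
\begin{equation}\label{B2}
\|\nn^jB_sg\|_\infty\le C_j\sum_{i=2}^{j+1}s^{\frac{i-j-2}2}\|\nn^ig\|_\infty,
\qquad j\ge1.
\end{equation}

Call a classical solution of \eqref{BK} on an interval of $(0,\infty)$ \emph{regular}
if all $\nn^j\vp$, $j\ge2$, are bounded on compact time intervals. Such a solution
grows at most quadratically, so it satisfies
\begin{equation}\label{DU}
\vp_s=H_{t-s}\vp_t+\int_s^tH_{r-s}B_r\vp_r\,\d r .
\end{equation}
Away from $s=0$, \eqref{B0} and \eqref{B2} say that $B_s$ behaves like a first order
operator with smooth bounded coefficients. By Picard iteration, for
$\vp_t=f\in\B_b(\R^2)$ equation \eqref{DU} has a unique solution
$\vp_s=:Q_{s,t}f$ for which $\vp_s$ and $\sqrt{t-s}\,\nn\vp_s$ are bounded locally
uniformly in $s\in(0,t]$. It is regular on $(0,t)$. Moreover,
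\begin{equation}\label{LO}
\|\nn^j\vp_s\|_\infty\le C_j(t-s)^{-\frac{j-i}2}\|\nn^i\vp_t\|_\infty,
\qquad t/2\le s<t,\ j\ge i.
\end{equation}
This holds with $i=0,1$ for $\vp_s=Q_{s,t}f$, and with $i=2$ for every regular
solution. To see it, rescale to $t=1$, put one derivative on the heat kernel in
\eqref{DU}, and use the singular Gronwall inequality and induction on $j$. The case
$i=2$ closes because $\nn g$ does not appear in \eqref{B2}.

\subsection{The Hessian estimate}

Iterating \eqref{LO} bounds $\|\nn^2\vp_s\|_\infty/\|\nn^2\vp_t\|_\infty$ by a large
power of $t/s$. In fact every positive power will do.

\begin{thm}\label{KEY}
For every $\theta>0$ there is $C=C(M,\theta)$ such that for all $w\in\A$, $0<s<t$,
and all regular solutions of \eqref{BK} on $[s,t]$,
$$\|\nn^2\vp_s\|_\infty\le C(t/s)^\theta\|\nn^2\vp_t\|_\infty .$$
\end{thm}

In the spirit of Simon's proof of the Schauder estimates \cite{Si}, we reduce this
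to a Liouville property. The skew-symmetry used in its proof is the dual form of an
observation of Gallay and Wayne \cite{GW}.

\begin{lem}\label{LV}
Let $w_s=aG_s(\cdot-z)$ with $a\in\R$, $z\in\R^2$. If $\vp$ is a regular solution of
\eqref{BK} on $[1,\infty)$ and $\|\nn^2\vp_s\|_\infty\to0$ as $s\to\infty$, then
$\nn^2\vp_1=0$.
\end{lem}

\begin{proof}
Take $z=0$, and let $g$ be smooth with bounded Hessian. Since $\div K=0$, integration
by parts gives
$$B_sg(x)=a\<K*G_s,\nn g\>(x)
-\frac a{4\pi s}\int\frac{\<x^\perp,y\>}{|x-y|^2}\,g(y)G_s(y)\,\d y .$$
The field $G_s\,(K*G_s)$ is divergence free, and the last kernel is antisymmetric in
$(x,y)$. So $B_s$ is skew-symmetric in $L^2(G_s\d x)$ on such functions. As it kills
affine functions, $B_sg$ is orthogonal to them.

The functions $G_s$ and $\pp_iG_s=-x_iG_s/(2s)$ solve the heat equation. Hence
$\int\vp_sG_s$ and $\int\vp_s\pp_iG_s$ do not depend on $s$. After subtracting one
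affine function from $\vp$, they all vanish. Then $\vp_s$ has no Hermite components of
degree $0$ or $1$, and $E(s):=\int\vp_s^2G_s$ satisfies
$$E'(s)=2\int|\nn\vp_s|^2G_s\ge\frac2sE(s).$$
Thus $E(s)\ge s^2E(1)$. On the other hand, two applications of the Gaussian
Poincar\'e inequality give $E(s)\le Cs^2\|\nn^2\vp_s\|_\infty^2=o(s^2)$. So $E(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KEY}]
(a) Compactness. Let $w^n\in\A$ have data $(\sigma_n,\tilde\sigma_n)$ which converge
vaguely to the data of $w\in\A$. Let $\vartheta>0$, $T_n\to\infty$, and let $\vp^n$ be
regular solutions for $w^n$ on $[1,T_n]$ which satisfy
\begin{equation}\label{NO}
\|\nn^2\vp_s\|_\infty\le s^{-\vartheta},\qquad|\nn^2\vp_1(0)|\ge1/2 .
\end{equation}
We claim that there is a regular solution for $w$ on $[1,\infty)$ satisfying
\eqref{NO}.

Subtract affine functions so that $\vp_1^n(0)=0$ and $\nn\vp^n_1(0)=0$. By \eqref{LO},
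\eqref{B0} and \eqref{B2}, the functions $\nn^{j+2}\vp^n$ and $\pp_s\nn^j\vp^n$,
$j\ge0$, are bounded on compact time intervals, uniformly for large $n$. So a
subsequence converges locally uniformly, with all space derivatives, to some $\vp$.
In \eqref{B1} the region $|z|>R$ contributes at most $C/R$, uniformly in $n$. Hence
Lemma \ref{L1} gives $\nn B_s^{w^n}\vp_s^n\to\nn B_s^w\vp_s$ pointwise and boundedly.
It follows that $\vp_s-\vp_1+\int_1^s(\Delta+B_r^w)\vp_r\,\d r$ depends on $s$ only.
Subtracting this function from $\vp$ proves the claim.

(b) First rescaling. Suppose the theorem is false. Then there are $w^n\in\A$ and
regular solutions $\vp^n$ on $[s_n,t_n]$ such that
$N_n(s):=s^\theta\|\nn^2\vp^n_s\|_\infty$ satisfies $N_n(s_n)>nN_n(t_n)$. The function
$N_n$ is continuous, so we may assume that its maximum on $[s_n,t_n]$ is attained at
$s_n$. By \eqref{LO}, $t_n/s_n\to\infty$. Choose $x_n$ with
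$|\nn^2\vp^n_{s_n}(x_n)|\ge\frac12\|\nn^2\vp^n_{s_n}\|_\infty$. Rescale at $(s_n,x_n)$
and multiply by a constant, so that \eqref{NO} holds with $\vartheta=\theta$. Along a
subsequence the data converge vaguely. By (a) we obtain $w\in\A$, with data
$(\sigma,\tilde\sigma)$ say, and a regular solution $\vp$ on $[1,\infty)$ satisfying
\eqref{NO} with $\vartheta=\theta$.

(c) Second rescaling. The function $N(s):=s^{\theta/2}\|\nn^2\vp_s\|_\infty$ tends to
$0$ at infinity. It never vanishes, by \eqref{LO} and $\nn^2\vp_1\ne0$. Let $r_n$
maximize $N$ on $[n,\infty)$, and choose $y_n$ with
$|\nn^2\vp_{r_n}(y_n)|\ge\frac12\|\nn^2\vp_{r_n}\|_\infty$. Rescaling at $(r_n,y_n)$ and
normalizing gives solutions which satisfy \eqref{NO} with $\vartheta=\theta/2$.

Along a subsequence, $-y_n/\sqrt{r_n}$ tends to a point $z$ or to infinity. Since
$r_n\to\infty$, the rescaled data tend vaguely to
$(\sigma(\R^2)\delta_z,\tilde\sigma(\R^2)\delta_z)$ in the first case, and to $(0,0)$ in
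the second. In both cases the limit in $\A$ has the form $aG_s(\cdot-z)$. The solution
provided by (a) then contradicts Lemma \ref{LV}.
\end{proof}

\begin{prp}\label{P1}
Let $w=\frac12(\omega^\sigma+\omega^{\tilde\sigma})$, $\theta\in(0,\frac12)$,
$\gamma=1-2\theta$ and $f\in\B_b(\R^2)$. Then $Q_{0,t}f:=\lim_{s\downarrow0}Q_{s,t}f$
exists in $C_b^1$. For $0\le s<t$ and $j=0,1$,
\begin{gather}
\|Q_{s,t}f\|_\infty\le C\|f\|_\infty,\qquad
\|\nn Q_{s,t}f\|_\infty\le C(t-s)^{\frac{j-1}2}\|\nn^jf\|_\infty,\label{Q1}\\
\|\nn^2Q_{s,t}f\|_\infty\le Cs^{-\theta}t^{\theta-1}\|f\|_\infty
\quad\text{if } 0<s\le t/2,\label{Q2}\\
|\nn Q_{0,t}f(x)-\nn Q_{0,t}f(y)|\le Ct^{-\frac{1+\gamma}2}\|f\|_\infty|x-y|^\gamma,
\label{Q3}\\
(\omega^\sigma_t-\omega_t^{\tilde\sigma})(f)=(\sigma-\tilde\sigma)(Q_{0,t}f).\label{Q4}
\end{gather}
\end{prp}

\begin{proof}
Take $t=1$ and $\vp_s=Q_{s,1}f$. For $s\ge\frac12$, \eqref{Q1} is \eqref{LO}. For
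$s\le\frac12$, Theorem \ref{KEY} and \eqref{LO} give
$$\|\nn^2\vp_s\|_\infty+\sqrt s\,\|\nn^3\vp_s\|_\infty
\le Cs^{-\theta}\|\nn^2\vp_{3/4}\|_\infty\le Cs^{-\theta}\|\nn^jf\|_\infty .$$
This contains \eqref{Q2}. By \eqref{BK}, \eqref{B0} and \eqref{B2}, it also yields
$$\|\pp_s\vp_s\|_\infty+\sqrt s\,\|\pp_s\nn\vp_s\|_\infty
\le Cs^{-\theta}\|\nn^jf\|_\infty .$$
Since $\theta<\frac12$, both time derivatives are integrable at $0$. This proves the
convergence and \eqref{Q1}. It also bounds the left side of \eqref{Q3} by
$C(s^{1/2-\theta}+s^{-\theta}|x-y|)\|f\|_\infty$. Take $s=|x-y|^2$ if this is at most
$\frac12$, and use \eqref{Q1} otherwise.

Finally, \eqref{DI} and \eqref{BK} show that
$(\omega_s^\sigma-\omega_s^{\tilde\sigma})(\vp_s)$ is constant on $(0,1)$. As
$s\uparrow1$, $\vp_s\to f$ boundedly and a.e., by \eqref{DU}. As $s\downarrow0$, the
solutions converge to their data against $C_b$, since they are tight by \eqref{GA}.
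This gives \eqref{Q4}.
\end{proof}

\paragraph{Remark 2.1.} Let $\|\sigma\|_{KR}$ be the supremum of $\sigma(f)$ over
bounded $f$ with $\|\nn f\|_\infty\le1$. By \eqref{Q1} and \eqref{Q4}, any two signed
data of total variation at most $M$ satisfy
$$\|\omega^\sigma_t-\omega_t^{\tilde\sigma}\|_{KR}
+\sqrt t\,\|\omega^\sigma_t-\omega_t^{\tilde\sigma}\|_1
\le C(M)\|\sigma-\tilde\sigma\|_{KR},\qquad t>0.$$

\subsection{A pointwise gradient estimate}

To reach $\W_k$ for $k>1$, and the entropy, we need a localized form of \eqref{Q1}.

\begin{prp}\label{P2}
Let $w=\frac12(\omega^\sigma+\omega^{\tilde\sigma})$ and
$\bar\sigma=|\sigma|+|\tilde\sigma|$. For every $b>1$ and $j=0,1$,
$$|\nn Q_{0,t}f|\le Ct^{\frac{j-1}2}
\big\{H_{bt}|\nn^jf|+\bar\sigma(H_{bt}|\nn^jf|)\big\},\qquad t>0.$$
\end{prp}

\begin{proof}
Take $t=1$, $\vp_s=Q_{s,1}f$ and $h=|\nn^jf|$. Fix $b_0>1$ and $A\ge1$ with
$b_1:=b_0+\frac1{4A}<b$. We treat $[0,\vv]$ and $[\vv,1]$ separately, where
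$\vv\le\frac12\min\{1,b-b_1\}$ is chosen in (a).

(a) The interval $[0,\vv]$. In this step constants do not depend on $\vv$. Put
$$D(x):=\sup_y\e^{-A|y-x|^2}|\nn\vp_\vv(y)|,\qquad
I:=\sup_{0<s\le\vv}\int|\nn\vp_s|\,|w_s|<\infty.$$
Fix $x$, and let $\chi_a(y):=\e^{-a|y-x|^2}$ and $\psi_s:=\vp_s-\vp_\vv(x)$. We use
$a\in[A+1,A+2]$. Since $|\psi_\vv(y)|\le|y-x|\e^{A|y-x|^2}D(x)$, we have
$\|\chi_a\psi_\vv\|_{C_b^1}\le CD(x)$. A direct computation gives
\begin{align*}
(\pp_s+\Delta+B_s)(\chi_a\psi_s)(y)={}&2\,\div(\psi_s\nn\chi_a)(y)-(\psi_s\Delta\chi_a)(y)\\
&+\int\big\<K(y-z),(\psi_s\nn\chi_a)(y)-(\psi_s\nn\chi_a)(z)\big\>w_s(z)\,\d z\\
&+\int(\chi_a(y)-\chi_a(z))\<K(y-z),\nn\vp_s(z)\>w_s(z)\,\d z .
\end{align*}
Let $S_a(s)$ be the supremum norm of this function. Put
$Z_a(s)=\|\chi_a\psi_s\|_\infty$ and $Y_a(s)=\|\nn(\chi_a\psi_s)\|_\infty$. The two
integrals are at most $C\|\nn(\psi_s\nn\chi_a)\|_\infty$ and $CI$ respectively. Writing
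$\chi_a=\chi_\delta\chi_{a-\delta}$, we find for $A+1\le a-\delta<a$ that
\begin{equation}\label{S1}
S_a(s)\le C\big\{\delta^{-1/2}Y_{a-\delta}(s)+\delta^{-1}Z_{a-\delta}(s)+I\big\}.
\end{equation}
Duhamel's formula for the operators $Q_{s,r}$ and \eqref{Q1} give
\begin{equation}\label{S2}
Z_a(s)\le CD(x)+C\int_s^\vv S_a(r)\,\d r,\qquad
Y_a(s)\le CD(x)+C\int_s^\vv\frac{S_a(r)}{\sqrt{r-s}}\,\d r .
\end{equation}
We close these inequalities with a weighted norm, as in the abstract
Cauchy--Kovalevskaya theorem \cite{N}. Let $d(a,s):=a-A-1-\frac{\vv-s}{2\vv}$ and
$$\mathcal N:=\sup\big\{d(a,s)^2S_a(s):\ 0<s\le\vv,\ a\le A+2,\ d(a,s)>0\big\}.$$
This is finite by \eqref{Q1}. Given such $(a,s)$, take $\delta=\frac12d(a,s)\le\frac12$.
For $r\in[s,\vv]$ we have $S_{a-\delta}(r)\le\mathcal N(\delta+\frac{r-s}{2\vv})^{-2}$.
So \eqref{S2} yields
$$Z_{a-\delta}(s)\le CD(x)+C\vv\delta^{-1}\mathcal N,\qquad
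Y_{a-\delta}(s)\le CD(x)+C\sqrt\vv\,\delta^{-3/2}\mathcal N .$$
By \eqref{S1}, $\mathcal N\le C(D(x)+I)+C\sqrt\vv\,\mathcal N$. For small $\vv$ this gives
$\mathcal N\le C(D(x)+I)$. Now $d(A+2,s)\ge\frac12$ and $\nn\chi_a(x)=0$, so \eqref{S2}
implies
$$|\nn\vp_s(x)|\le Y_{A+2}(s)\le CD(x)+C\sqrt\vv\,I,\qquad0<s\le\vv.$$
Integrate this against $|w_s(x)|\d x$, and fix $\vv=\vv(M,b)$ so small that the term
containing $I$ is absorbed. Since $|w_s|\le CH_{2s}\bar\sigma$, we obtain
\begin{equation}\label{S3}
|\nn\vp_0(x)|\le CD(x)+C\sup_{0<s\le\vv}\bar\sigma(H_{2s}D).
\end{equation}

(b) The interval $[\vv,1]$. Let $m_s:=H_{b_0(1-s)}h$, $\vartheta:=\frac{1-j}2$ and
$\kappa>\bar\sigma(H_{b_0}h)$. For $\Lambda\ge1$ define the bounded function
$$n(s):=(1-s)^\vartheta\Big\|\frac{\nn\vp_s}{m_s+\Lambda\kappa}\Big\|_\infty,
\qquad s\in[\vv,1).$$
By the identity
$$G_{b_0(1-r)}(y-z)G_{b_0r}(y-x)=G_{b_0}(x-z)G_{b_0r(1-r)}(y-rz-(1-r)x),$$
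the function $m_rH_{b_0r}\bar\sigma$ is a mixture of translates of $G_{b_0r(1-r)}$ with
total mass at most $\kappa$. Hence, by \eqref{KB}, for $\vv\le s<r<1$,
$$H_{b_0(r-s)}\big(|K|*(m_rH_{b_0r}\bar\sigma)\big)
\le\frac{C\kappa}{\sqrt{r-s+r(1-r)}}\le\frac{C\kappa}{\sqrt{1-s}} .$$
By \eqref{GA} and \eqref{SM},
$$|B_r\vp_r|\le C(1-r)^{-\vartheta}n(r)
\big\{m_r+\Lambda\kappa+|K|*(m_rH_{b_0r}\bar\sigma)\big\}.$$
Insert these bounds into the gradient of \eqref{DU}, and use
$|\nn H_\tau g|\le C\tau^{-1/2}H_{b_0\tau}|g|$ and $H_{b_0(r-s)}m_r=m_s$. With $C$
independent of $\Lambda$, we get
$$n(s)\le C+C(1-s)^\vartheta\Big(1+\frac1{\Lambda\sqrt{1-s}}\Big)
\int_s^1\frac{n(r)\,\d r}{\sqrt{r-s}\,(1-r)^\vartheta} .$$
As $\e^{-u}\le1\wedge u^{-1/4}$, the number $\bar n:=\sup_s\e^{-\Lambda(1-s)}n(s)$
satisfies $\bar n\le C+C(\Lambda^{-1/4}+\Lambda^{-1})\bar n$. Fix $\Lambda$ large and let
$\kappa\downarrow\bar\sigma(H_{b_0}h)$. This gives
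$$|\nn\vp_\vv|\le C\{H_{b_0(1-\vv)}h+\bar\sigma(H_{b_0}h)\}.$$

(c) Since $A|y-x|^2+|y-z|^2/(4b_0)\ge|x-z|^2/(4b_1)$, step (b) implies
$D\le C\{H_{b_1}h+\bar\sigma(H_{b_0}h)\}$. We also have $H_rh\le(b/r)H_bh$ for $r\le b$,
and $b_1+2\vv\le b$. So \eqref{S3} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

From now on $M=\alpha$. For $\mu\in\PP$ let $\rho^\mu_t:=\alpha^{-1}\omega_t^{\alpha\mu}$
and $u_t^\mu:=\alpha K*\rho_t^\mu$, and consider the decoupled SDE
\begin{equation}\label{DC}
\d X_t=u_t^\mu(X_t)\,\d t+\sqrt2\,\d W_t .
\end{equation}
By \eqref{SM}, $\|\nn^ju^\mu_t\|_\infty\le C_jt^{-(j+1)/2}$. Let $P^\mu_{s,t}$,
$0\le s<t$, be the operator with the kernel $p_{s,t}$ of Lemma \ref{L0}.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Fix any initial law, and solve \eqref{DC} with the drift $1_{\{t\ge1/n\}}u_t^\mu$. The
solutions are tight. The map $x_\cdot\mapsto\int_0^\cdot u_s^\mu(x_s)\d s$ is continuous
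on path space, so any limit point solves \eqref{DC}. Any solution of \eqref{DC} is
Markov with transition operators $P^\mu_{s,t}$ for $s>0$. By Lemma \ref{L0},
$P^\mu_{s,t}f(X_s)\to P^\mu_{0,t}f(X_0)$ as $s\downarrow0$, so the same is true for
$s=0$. Hence \eqref{DC} is weakly well-posed for every initial law. If $\L_{X_0}=\mu$,
then $X_t$ has density $\rho_t^\mu$ by \eqref{GA}, and $X$ solves \eqref{E}.

Conversely, let $X$ solve \eqref{E} with initial law $\mu$ and densities $\rho_t$. Its
drift is bounded locally in $t>0$, by \eqref{KB}. It\^o's formula for $H_{t-s}g(X_s)$
shows that $\alpha\rho$ satisfies the Duhamel form of \eqref{NS} at positive times. In
particular $\rho\in C((0,\infty);L^1\cap L^\infty)$, and Lemma \ref{L0} gives
$\rho=\rho^\mu$. Thus, for the initial law $\mu$, equations \eqref{E} and \eqref{DC} have
the same solutions.
\end{proof}

Write $B^{\mu,\nu}$ and $Q^{\mu,\nu}$ for the operators of Section 2 with
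$(\sigma,\tilde\sigma)=(\alpha\mu,\alpha\nu)$. Then $B^{\mu,\mu}=B^\mu$, and we put
$Q^\mu:=Q^{\mu,\mu}$. By \eqref{Q4},
\begin{equation}\label{ID}
P_tf(\nu)-P_tf(\mu)=(\nu-\mu)(Q^{\mu,\nu}_{0,t}f).
\end{equation}
Proposition \ref{P2} gives
$\|\nn Q_{0,t}^{\mu,\nu}f\|_\infty\le Ct^{-1/2}\min\{\|f\|_\infty,t^{-1}\|f\|_1\}$.
Together with \eqref{KB}, this yields
\begin{equation}\label{RH}
\|\rho_t^\mu-\rho_t^\nu\|_1+t\|\rho_t^\mu-\rho_t^\nu\|_\infty
+\sqrt t\,\big\||K|*|\rho_t^\mu-\rho_t^\nu|\big\|_\infty\le\frac C{\sqrt t}\W_1(\mu,\nu).
\end{equation}

\begin{lem}\label{L2}
Let $\gamma\in(0,1)$. For $\mu,\nu\in\PP$, $t>0$ and $f\in\B_b(\R^2)$,
\begin{equation}\label{QM}
\|\nn Q^{\mu,\nu}_{0,t}f-\nn Q^\mu_{0,t}f\|_\infty
\le Ct^{-\frac{1+\gamma}2}\|f\|_\infty\W_1(\mu,\nu)^\gamma .
\end{equation}
If $\mu=\L_\xi$ and $\nu=\L_{\xi+\zeta}$ with $\E|\zeta|<\infty$, then
\begin{equation}\label{EX}
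\big|P_tf(\nu)-P_tf(\mu)-\E\<\nn Q_{0,t}^\mu f(\xi),\zeta\>\big|
\le C_t\|f\|_\infty\big\{\E[|\zeta|\wedge|\zeta|^{1+\gamma}]+(\E|\zeta|)^{1+\gamma}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Take $t=1$, $\|f\|_\infty\le1$ and $\theta=\frac{1-\gamma}2$. By \eqref{Q1} we may assume
$\delta:=\W_1(\mu,\nu)\le1$. Duhamel's formula gives
$$Q^{\mu,\nu}_{s,1}f-Q^\mu_{s,1}f=\int_s^1Q^{\mu,\nu}_{s,r}F_r\,\d r,\qquad
F_r:=(B_r^{\mu,\nu}-B_r^\mu)Q^\mu_{r,1}f .$$
Apply \eqref{B0} with $\frac\alpha2(\rho^\nu-\rho^\mu)$ in place of $w$. By \eqref{RH},
\eqref{Q1} and \eqref{Q2}, $\|F_r\|_\infty$ is at most
$Cr^{-\theta}(1\wedge\delta r^{-1/2})$ for $r\le\frac12$, and at most
$C\delta(1-r)^{-1/2}$ for $r>\frac12$. Using \eqref{Q1} and letting $s\downarrow0$, we
bound the left side of \eqref{QM} by
$$C\int_0^\infty r^{-\frac12-\theta}(1\wedge\delta r^{-1/2})\,\d r+C\delta\le C\delta^\gamma .$$
For \eqref{EX}, write \eqref{ID} as
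$\int_0^1\E\<\nn Q^{\mu,\nu}_{0,t}f(\xi+r\zeta),\zeta\>\d r$ and use \eqref{QM},
\eqref{Q1} and \eqref{Q3}.
\end{proof}

\begin{lem}\label{L3}
Let $p>1$, $j=0,1$ and $F:=(P^\mu_{0,t}|\nn^jf|^p)^{1/p}$. Then
$$|\nn Q^\mu_{0,t}f|\le Ct^{\frac{j-1}2}\{F+\mu(F)\}.$$
\end{lem}

\begin{proof}
Take $t=1$ and $h=|\nn^jf|$. By Proposition \ref{P2}, it suffices to find $b>1$ with
$H_bh\le CF$. Let $q=\sqrt p$, and choose $b>1$ and $\vv>0$ with $b<q(1-\vv)$. Let $X$
solve \eqref{DC} with $X_0=x$. Since $|X_\vv-x|\le C+\sqrt2|W_\vv|$, there is
$R=R(\alpha)$ with $\P(|X_\vv-x|\le R)\ge\frac12$. For $|y-x|\le R$,
$$H_bh(x)\le C\big(H_{1-\vv}h^q(y)\big)^{1/q}\le C\big(P^\mu_{\vv,1}h^p(y)\big)^{1/p}.$$
The first step is H\"older's inequality for the ratio of the two Gaussian densities,
where the constant is finite because $b<q(1-\vv)$. The second follows from Girsanov's
theorem and H\"older's inequality, since $u^\mu$ is bounded on $[\vv,1]$. Raise to the
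power $p$, put $y=X_\vv$, and integrate over the event $\{|X_\vv-x|\le R\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
For $k=1$ use \eqref{ID}, \eqref{Q1} and Kantorovich duality. For $k>1$ we follow
Kuwada's duality argument \cite{K}. Assume $\delta:=\W_k(\mu,\nu)<\infty$, and let
$(\xi,\xi+\zeta)$ be an optimal coupling. Put $\lambda_r:=P_t^*\L_{\xi+r\zeta}$ for
$r\in[0,1]$. These measures have densities, and by \eqref{RH} they are Lipschitz in $r$
in total variation. Let $g$ be bounded and Lipschitz. By \eqref{EX} and Lemma \ref{L3}
with $p=k^*$, the function $\lambda_r(g)$ is differentiable, and
$$\Big|\frac\d{\d r}\lambda_r(g)\Big|\le C\delta\|\nn g\|_{L^{k^*}(\lambda_r)} .$$
The Hopf--Lax function $g_r(x):=\inf_y\{g(y)+|x-y|^k/(kr^{k-1})\}$ is bounded and
Lipschitz in $(r,x)$, and $\pp_rg_r=-|\nn g_r|^{k^*}/k^*$ a.e. So $\lambda_r(g_r)$ is
Lipschitz in $r$, and by Young's inequality, for a.e.\ $r$,
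$$\frac\d{\d r}\lambda_r(g_r)\le C\delta\|\nn g_r\|_{L^{k^*}(\lambda_r)}
-\frac1{k^*}\|\nn g_r\|^{k^*}_{L^{k^*}(\lambda_r)}\le\frac{(C\delta)^k}k .$$
Since $\W_k(\lambda_0,\lambda_1)^k/k=\sup_g\{\lambda_1(g_1)-\lambda_0(g)\}$, this proves
\eqref{WK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
The first inequality is contained in \eqref{RH}. For the second, rescale to $t=2$ and
assume $\W_2(\mu,\nu)<\infty$. We use coupling by change of measure \cite{Wb} on
$[1,2]$. Let $(X_1,X_1+Z)$ be a $\W_2$-optimal coupling of $\mu_1$ and $\nu_1$, and let
$X$ solve \eqref{DC} on $[1,2]$. Then $Y_s:=X_s+(2-s)Z$ satisfies
$$\d Y_s=\{u_s^\nu(Y_s)+h_s\}\d s+\sqrt2\,\d W_s,\qquad
h_s:=u_s^\mu(X_s)-u_s^\nu(Y_s)-Z.$$
By \eqref{SM} and \eqref{RH}, $|h_s|\le C(|Z|+\W_1(\mu,\nu))$. Hence
$$R:=\exp\Big\{-\frac1{\sqrt2}\int_1^2\<h_s,\d W_s\>-\frac14\int_1^2|h_s|^2\d s\Big\}$$
has conditional mean $1$ given $(X_1,Z)$. By Girsanov's theorem, $Y_2=X_2$ has law
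$\nu_2$ under $R\P$. Therefore
$$\Ent(\mu_2|\nu_2)\le-\E\log R\le C\{\W_2(\mu_1,\nu_1)^2+\W_1(\mu,\nu)^2\},$$
and \eqref{WK} with $k=2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Apply \eqref{EX} with $\zeta=\vv\phi(\xi)$. By dominated convergence the right side is
$o(\vv)$. So $P_tf$ is intrinsically differentiable, with
$$D^IP_tf(\mu)=\nn Q^\mu_{0,t}f .$$
If $k>1$, use \eqref{EX} with $\zeta=\phi(\xi)$ and an exponent $\gamma\le k-1$. The right
side is then $O(\|\phi\|_{L^k(\mu)}^{1+\gamma})$, which proves the $L$-differentiability.
Estimate \eqref{GR} follows from Lemma \ref{L3}. Estimate \eqref{HO} follows from
\eqref{Q3}, \eqref{QM} and $Q^{\mu,\nu}=Q^{\nu,\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
(a) The linearized equation. Let $\mu^\vv:=\mu\circ(id+\vv\phi)^{-1}$ and
$\eta_s^\vv:=(\rho_s^{\mu^\vv}-\rho_s^\mu)/\vv$. Since \eqref{EX} is uniform over
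$\|f\|_\infty\le1$, $\eta_s^\vv$ converges in $L^1$ as $\vv\downarrow0$. By \eqref{RH},
the limit $\eta_s$ satisfies
\begin{equation}\label{ET}
\eta_s(f)=D^I_\phi P_sf(\mu),\qquad
\|\eta_s\|_1+s\|\eta_s\|_\infty\le Cs^{-1/2}\mu(|\phi|).
\end{equation}
The same bound holds for $\eta^\vv_s$. Divide \eqref{DI} for $(\alpha\mu^\vv,\alpha\mu)$
by $\alpha\vv$. Using \eqref{B0} and dominated convergence, we obtain \eqref{LIN}.

Let $\bar\eta$ be the difference of two solutions of \eqref{LIN} in the stated class.
By \eqref{LIN} and \eqref{B0}, $|\bar\eta_s(g)|\le C\sqrt s\|\nn^2g\|_\infty$. For
$f\in C_b^\infty$ the quantity $\bar\eta_s(Q^\mu_{s,t}f)$ is constant in $s\in(0,t]$. By
\eqref{Q2} it is $O(s^{1/2-\theta})$ as $s\downarrow0$. So $\bar\eta_t=0$.

(b) The field $\phi_s$. By \eqref{ET} and \eqref{GR} with $j=1$ and $p=k=2$,
$$|\eta_s(g)|\le C\|\phi\|_{L^2(\mu)}\|\nn g\|_{L^2(\mu_s)},\qquad g\in C_c^\infty .$$
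The Riesz representation theorem gives a unique $\phi_s$ in the $L^2(\mu_s)$-closure of
these gradients with $\eta_s(g)=\mu_s(\<\phi_s,\nn g\>)$. It is the solution of least
norm, and by truncation the identity extends to $g\in C_b^\infty$. Together with
\eqref{ET} and \eqref{KB}, this proves \eqref{PS}. Choose $(g_n)\subset C_c^\infty$ dense
for the $C^1_b$ norm. The projections of $\phi_s$ onto the span of
$\nn g_1,\dots,\nn g_n$ are measurable in $(s,x)$ and converge in $L^2(\d s\,\mu_s)$ on
bounded time intervals. So $\phi_s(x)$ has a jointly measurable version.

(c) The formula. Let $f\in C_b^\infty$, $g_s:=P^\mu_{s,t}f$ and $v_s:=\alpha K*\eta_s$.
On $(0,t]$ the function $g$ is smooth and solves
$\pp_sg_s+\Delta g_s+\<u_s^\mu,\nn g_s\>=0$. Apply It\^o's formula on $[r,t]$ and let
$r\downarrow0$. Since $g$ is bounded,
\begin{equation}\label{MR}
f(X_t)=g_0(X_0)+\sqrt2\int_0^t\<\nn g_s(X_s),\d W_s\>,\qquad
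\int_0^t\mu_s(|\nn g_s|^2)\,\d s<\infty .
\end{equation}
By \eqref{LIN} and the oddness of $K$,
$$\frac\d{\d s}\eta_s(g_s)=\eta_s\big(B_s^\mu g_s-\<u_s^\mu,\nn g_s\>\big)
=\mu_s(\<v_s,\nn g_s\>).$$
Hence, for every $r\in(0,t)$,
$$\eta_t(f)=\mu_r(\<\phi_r,\nn g_r\>)+\int_r^t\mu_s(\<v_s,\nn g_s\>)\,\d s .$$
Multiply by $\beta_r'$ and integrate over $r$. Fubini's theorem applies by \eqref{PS} and
\eqref{MR}, and gives
$$D^I_\phi P_tf(\mu)=\int_0^t\mu_s\big(\<\beta_s'\phi_s+\beta_sv_s,\nn g_s\>\big)\,\d s .$$
By \eqref{PS}, $\beta_s'\phi_s+\beta_sv_s$ is bounded in $L^2(\mu_s)$. So \eqref{MR} and
It\^o's isometry turn this identity into \eqref{BS}. Both sides of \eqref{BS} are integrals
of $f$ against finite signed measures, so it extends to $f\in\B_b(\R^2)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Write $u=u^\mu$. The velocity of the Lamb--Oseen vortex of strength $a\ge0$ at time $1$ is
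$$U(\xi):=a(K*G_1)(\xi)=a\,\Omega(|\xi|)\,\xi^\perp,\qquad
\Omega(r)=\frac{1-\e^{-r^2/4}}{2\pi r^2}=\frac1{8\pi}\int_0^1\e^{-sr^2/4}\d s .$$
With $r=|\xi|$ and $n=\xi/r$, its derivative is
\begin{equation}\label{DV}
DU(\xi)\zeta=a\,\Omega(r)\zeta^\perp-ar|\Omega'(r)|\,\<\zeta,n\>\,n^\perp .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Since $z\e^{-z}\le1/\e$, we have $r|\Omega'(r)|\le1/(4\pi\e)$. By \eqref{DV},
$\<DU(\xi)\zeta,\zeta\>\le a|\zeta|^2/(8\pi\e)$. Let $t_n\downarrow0$ and $x_n\in\R^2$.
Along a subsequence, the datum $\alpha\mu$ rescaled at $(t_n,x_n)$ tends vaguely to some
$a\delta_z$ with $0\le a\le\alpha m(\mu)$. Indeed, the limit is $0$ if $|x_n|\to\infty$,
and only the atom at $x$ can survive if $x_n\to x$. By Lemma \ref{L1},
$$\limsup_{t\downarrow0}\ \sup_{x\in\R^2,\,|\zeta|=1}t\<Du_t(x)\zeta,\zeta\>
\le\frac{\alpha m(\mu)}{8\pi\e}<\frac12 .$$
Let $X,X'$ be solutions with the same $X_0$ and $W$. Then $|X_s-X_s'|\le C\sqrt s$. So, for
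some $\lambda<\frac12$ and all small $t$,
$$|X_t-X_t'|\le(t/s)^\lambda|X_s-X_s'|\to0\qquad\text{as }s\downarrow0.$$
At later times the drift is Lipschitz. This proves pathwise uniqueness, and the
Yamada--Watanabe theorem for \eqref{DC} gives the rest.
\end{proof}

For (2) we show that the shear in \eqref{DV}, combined with the noise, separates nearby
paths faster than $\sqrt t$. This mechanism is known as shear-induced chaos. The rate
$a^{2/3}$ and the anisotropic scaling below go back to Pinsky and Wihstutz \cite{PW}; see
Chemnitz and Engel \cite{CE} and Baxendale \cite{Ba} for the Hopf normal form. We need a
Lyapunov function, so that the argument survives perturbation of the drift. For
$\xi\in\R^2$ and $\zeta\ne0$, let
$$L:=\Delta_\xi+\big\<U(\xi)-\tfrac12\xi,\nn_\xi\big\>
+\big\<DU(\xi)\zeta-\tfrac12\zeta,\nn_\zeta\big\>.$$

\begin{lem}\label{LY}
There is $a_0$ with the following property. For each $a\ge a_0$ there are a smooth function
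$V$ on $\R^2\times(\R^2\setminus\{0\})$ and a constant $C_a$ such that
$$\big|V-\log|\zeta|\big|\le C_a(1+|\xi|),\qquad
|\nn_\xi V|+|\zeta||\nn_\zeta V|\le C_a,\qquad LV\ge2+\tfrac12|\xi| .$$
\end{lem}

\begin{proof}
In this proof $c$, $c_0$ and $C$ are positive constants independent of $a$.

(a) A model operator. Let $\mathcal M:=y^2\pp_x^2+x\pp_y$ on $\R^2\setminus\{0\}$. Put
$$\lambda=2^{-1/3},\quad z_1=x+\lambda y,\quad z_2=\lambda y,\quad N=z_1^2+z_2^2,\quad
S=\frac{z_1^2-z_2^2}N .$$
Since $\lambda^{-2}=2\lambda$,
$$\mathcal M\log N=-\frac{4\lambda z_2^2}NS+2\lambda S=2\lambda S^2 .$$
Where $S=0$ we have $|z_1|=|z_2|\ne0$, and so
$\mathcal M(S^2)=2y^2(\pp_xS)^2=8y^2z_1^2/N^2>0$. Both $S$ and $\mathcal M(S^2)$ are
homogeneous of degree $0$. By compactness of the circle, for a small $\vv>0$ the function
$\Psi:=\frac12\log N+\vv S^2$ satisfies
\begin{equation}\label{MO}
\mathcal M\Psi\ge c_0>0,\qquad\Psi(sx,sy)=\Psi(x,y)+\log s\quad(s>0).
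\end{equation}

(b) Polar coordinates. Let $p=\<\zeta,n\>$ and $q=-\<\zeta,n^\perp\>$. A function of
$(r,p,q)$ is invariant under simultaneous rotations of $\xi$ and $\zeta$, so it is killed
by $\<\xi^\perp,\nn_\xi\>+\<\zeta^\perp,\nn_\zeta\>$. By \eqref{DV}, on such functions
$$L=\mathcal R+\frac1{r^2}\mathcal T-\frac12(p\pp_p+q\pp_q),$$
where
$$\mathcal R:=\pp_r^2+\Big(\frac1r-\frac r2\Big)\pp_r,\qquad
\mathcal T:=(q\pp_p-p\pp_q)^2+\ell^3p\,\pp_q,$$
$$\ell(r)^3:=ar^3|\Omega'(r)|=\frac a\pi\Big(1-\Big(1+\frac{r^2}4\Big)\e^{-r^2/4}\Big).$$
From the last formula,
$$ca(r^4\wedge1)\le\ell^3\le Ca(r^4\wedge1),\qquad
r|(\log\ell)'|+r^2|(\log\ell)''|\le C.$$
Let $r_0=a^{-1/8}$. For large $a$ we have $1\le\ell\le a^{1/3}$ on $[r_0,\infty)$. Let
$\chi(r)=\chi_0(r/r_0)$, where $\chi_0$ is smooth and nondecreasing, equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$. Define
$$F:=\chi F_1+(1-\chi)\log|\zeta|,\qquad F_1:=\Psi(\ell(r)p,q).$$
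In the variables $(x,y)=(\ell p,q)$,
$$\mathcal T=\ell^2\mathcal M-(y\pp_x)(x\pp_y)-(x\pp_y)(y\pp_x)+\ell^{-2}x^2\pp_y^2 .$$
By \eqref{MO}, any product of linear vector fields maps $\Psi$ to a bounded function. Hence,
for $r\ge r_0$,
$$\mathcal TF_1\ge c_0\ell^2-C,\qquad r|\pp_rF_1|+r^2|\pp_r^2F_1|\le C,\qquad
\big|F_1-\log|\zeta|\big|\le C\log a .$$
The last two bounds give $|\mathcal RF|\le Cr_0^{-2}\log a$. Also
$\mathcal T\log|\zeta|\ge-\ell^3\ge-Car^4$ and $(p\pp_p+q\pp_q)F=1$. Therefore
$$LF\ge g(\xi):=c_0\chi\frac{\ell^2}{r^2}-Ca(1-\chi)r^2-Ca^{1/4}\log a .$$
The function $g$ is radial and belongs to $C_b^\infty$. Its mean satisfies
$$\bar g:=\int gG_1\ge ca^{2/3}-Ca^{1/2}-Ca^{1/4}\log a .$$
Choose $a_0$ so that $\bar g\ge5$ for all $a\ge a_0$.

(c) Correction. Let $T_s$ be the Ornstein--Uhlenbeck semigroup generated by
$\Delta-\frac12\<\xi,\nn\>$. Its invariant density is $G_1$, and
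$\|\nn^jT_sg\|_\infty\le\e^{-js/2}\|\nn^jg\|_\infty$. So
$\psi:=\int_0^\infty(T_sg-\bar g)\,\d s$ is smooth, radial and Lipschitz, and
$L\psi=\bar g-g$. Moreover $-L\sqrt{1+|\xi|^2}\ge\frac12|\xi|-\frac52$. Thus
$V:=F+\psi-\sqrt{1+|\xi|^2}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
After a translation, we may assume $a:=\alpha\mu(\{0\})\ge a_0$. Constants may now depend
on $\mu$.

(a) The two-point motion. Let $X,X'$ solve \eqref{DC} at positive times with the same $W$.
Put
$$\xi_\tau=\e^{-\tau/2}X_{\e^\tau},\qquad\zeta_\tau=\e^{-\tau/2}(X'_{\e^\tau}-X_{\e^\tau}),
\qquad U_\tau(\xi)=\e^{\tau/2}u_{\e^\tau}(\e^{\tau/2}\xi).$$
The generator of $(\xi_\tau,\zeta_\tau)$ is
$$L_\tau=\Delta_\xi+\big\<U_\tau(\xi)-\tfrac12\xi,\nn_\xi\big\>
+\big\<U_\tau(\xi+\zeta)-U_\tau(\xi)-\tfrac12\zeta,\nn_\zeta\big\>.$$
By \eqref{SM}, $U_\tau$ is bounded in $C_b^2$. By Lemma \ref{L1}, $U_\tau\to U$ in
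$C^1_{loc}$ as $\tau\to-\infty$. So $|L_\tau V-LV|$ is bounded everywhere, and by Lemma
\ref{LY} there is $R$ with $L_\tau V\ge1$ for $|\xi|\ge R$. Next, there are $\delta>0$ and
$\tau_0\in\R$ such that $|L_\tau V-LV|\le1$ when $|\xi|\le R$, $|\zeta|\le\delta$ and
$\tau\le\tau_0$.

Thus, for $\tau\le\tau_0$, we have $L_\tau V\ge1$ outside the set
$\{|\xi|\le R,|\zeta|\ge\delta\}$. On that set $V$ and $L_\tau V$ are bounded below. As in
\cite{BSt}, we pass to a small negative power of the distance. For small $\kappa>0$,
\begin{equation}\label{DR}
L_\tau\e^{-\kappa V}=\e^{-\kappa V}\big(\kappa^2|\nn_\xi V|^2-\kappa L_\tau V\big)
\le-\frac\kappa2\e^{-\kappa V}+C,\qquad\tau\le\tau_0 .
\end{equation}

(b) Two distinct solutions from the origin. Let $(X,W)$ solve \eqref{DC} with $X_0=0$, and
put $t_0=\e^{\tau_0}$. For $s\in(0,t_0)$ define $X^s_t:=X_t+(\sqrt s,0)$ on $[0,s]$, and let
$X^s$ solve \eqref{DC} after time $s$ with the same $W$. We apply (a) to $(X,X^s)$ from time
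$\tau=\log s$.

At that time $|\zeta_\tau|=1$. Afterwards $\zeta_\tau$ does not vanish, since $U_\tau$ is
Lipschitz. As $|X_s|\le C\sqrt s+\sqrt2|W_s|$, the initial mean of $\e^{-\kappa V}$ is
bounded uniformly in $s$. By It\^o's formula, localization and \eqref{DR}, so is its mean at
time $\tau_0$. Lemma \ref{LY} then gives
\begin{equation}\label{SEP}
\sup_{0<s<t_0}\E\big[|X^s_{t_0}-X_{t_0}|^{-\kappa}\e^{-C|X_{t_0}|}\big]<\infty .
\end{equation}
The paths of $X^s-\sqrt2W$ are uniformly $\frac12$-H\"older, and
$$X^s_t=\int_0^tu_r(X_r^s)\,\d r+\sqrt2W_t+O(\sqrt s).$$
So, along a sequence $s\downarrow0$, $(X,X^s,W)$ converges in law to a triple $(X,X',W)$.
Here $W$ is a Brownian motion for the joint filtration, and both $X$ and $X'$ solve
\eqref{DC} from $0$. By lower semicontinuity, \eqref{SEP} holds for the limit. Hence
$X_{t_0}\ne X'_{t_0}$ almost surely.

(c) Conclusion. Suppose that \eqref{E} has a strong solution with initial law $\mu$.
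Conditioning on $X_0=0$ gives a solution of \eqref{DC} from $0$ of the form $\Phi(W)$, with
$\Phi$ measurable. Equation \eqref{DC} is weakly well-posed, and $W$ is a function of the
solution. So the joint law of the solution and $W$ is unique. This forces $X=\Phi(W)=X'$ in
(b), a contradiction.

Finally, for the initial law $\mu$, equations \eqref{E} and \eqref{DC} have the same
solutions. Pathwise uniqueness would therefore produce a strong solution, by the
Yamada--Watanabe theorem. So it fails as well.
\end{proof}

\end{document}
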